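\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bigO}{\mathcal{O}}

\title{A Short Proof of the Large and Moderate Deviations\\ of the Hill Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Estimates of rare-event probabilities are sensitive to errors in the tail index, so it matters how likely such errors are. G\"osgens, van Parys and Zwart recently determined the logarithmic asymptotics of these error probabilities for the Hill estimator, from moderate up to large deviations. We give a short, elementary proof of their main theorem under unchanged assumptions. One change of scale in the gamma density yields the upper and the lower bound, for both tails and in both regimes. Cram\'er's theorem, the G\"artner--Ellis theorem and the passage to subsequences are no longer needed. We also shorten the proof that the rescaled Hill estimator is optimal among scale-invariant estimators, and show that the moderate deviations known for a second-order parameter $\rho<0$ hold without change for $\rho=0$.
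\end{abstract}

\noindent\textbf{Keywords:} Hill estimator, Large deviations, Moderate deviations, Regular variation

\noindent\textbf{MSC Classification:} 62G32, 60F10, 62G30

\section{Introduction}

A flood barrier or a capital reserve must cope with events that exceed everything on record. When the data are heavy-tailed, the probability of such an event is obtained by fitting a power law $x^{-\alpha}$ to the largest observations, usually with the estimator of \citet{hill}. An error in the exponent is amplified as the power law is extrapolated, and an estimate of $\alpha$ that is too large makes a design look safer than it is.

\citet{gpz} quantify this risk. Their main theorem gives the exponential rate of the probability that the Hill estimator makes a relative error of a prescribed size, which may be constant or may vanish almost as fast as the typical fluctuations. The answer is a single formula, but the proof handles constant and vanishing errors with different limit theorems and joins the cases along subsequences. In this paper, we obtain the formula from one calculation that covers all cases.

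\subsection{Background and preliminaries}

Let $X_{1,n}\ge\dots\ge X_{n,n}$ be the order statistics of $n$ i.i.d.\ positive random variables with distribution function $F$, and put $U(t)=\inf\{u:F(u)\ge1-1/t\}$ for $t>1$. We assume that $U$ is regularly varying with index $1/\alpha>0$, that is, $U(tx)/U(t)\to x^{1/\alpha}$ as $t\to\infty$ for each $x>0$. No continuity is assumed. The Hill estimator of $\alpha$ is $1/H_{k,n}$, where
\[
H_{k,n}=\frac1k\sum_{i=1}^k\log\frac{X_{i,n}}{X_{k,n}}.
\]
Limits are taken as $n\to\infty$, with $k=k_n\to\infty$ and $k/n\to0$. For positive sequences, $a\gg b$ means $b/a\to0$, and $a\asymp b$ means that $a/b$ stays bounded away from zero and infinity.

As in \citet{gpz}, the \emph{Potter rate} $\varepsilon(t)$ is the infimum of all $\varepsilon>0$ such that
\begin{equation}\label{eq:potter}
(1-\varepsilon)\Big(\frac uv\Big)^{(1-\varepsilon)/\alpha}\le\frac{U(u)}{U(v)}\le(1+\varepsilon)\Big(\frac uv\Big)^{(1+\varepsilon)/\alpha}\qquad\text{for all }u\ge v\ge t.
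\end{equation}
It is non-increasing in $t$. The classical Potter bounds \citep[Prop.~B.1.9]{hf} state that for each $\varepsilon>0$, \eqref{eq:potter} holds once $t$ is large enough. Thus $\varepsilon(t)\to0$.

The rate function is the convex function
\[
f(u)=-u-\log(1-u),\qquad u<1.
\]
It satisfies $f(u)\sim u^2/2$ as $u\to0$. On each compact subset of $(-\infty,1)$, we have $f(u)\asymp u^2$ and $f'(u)=u/(1-u)=\bigO(|u|)$.

\subsection{Main results}

Our main contribution is a new proof of Theorem~1 of \citet{gpz}, restated in full as Theorem~\ref{thm:main} below. It gives conditions under which
\begin{equation}\label{eq:main}
-\log\P(\alpha H_{k,n}>1+\theta_k)\sim kf(-\theta_k),\qquad
-\log\P(\alpha H_{k,n}<1-\theta_k)\sim kf(\theta_k).
\end{equation}

Like the original proof, ours compares $\alpha H_{k,n}$ with the mean $G$ of $k-1$ standard exponentials, using \eqref{eq:potter} and a binomial bound for the $k$-th order statistic. The original argument comprises six lemmas and two corollaries. It obtains upper bounds from Chernoff's inequality, lower bounds for constant $\theta_k$ from Cram\'er's theorem, and lower bounds for vanishing $\theta_k$ from the G\"artner--Ellis theorem. It also conditions on the $k$-th order statistic and passes to subsequences twice.

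Two observations replace these steps. First, rescaling the density of $G$ expresses each of its tail probabilities exactly as the desired exponential times an expectation, and this expectation is negligible on the logarithmic scale in both regimes. Second, if we apply \eqref{eq:potter} from a level that moves with $\theta_k$, then the event on which the comparison fails is negligible in both regimes as well, and a union bound removes it. The only limit theorem that we use is the central limit theorem.

The remaining sections are not needed for Theorem~\ref{thm:main}. They show that the same setup shortens the other three theorems in the body of \citet{gpz}. Theorem~\ref{thm:opt} is their optimality result. Theorem~\ref{thm:md} contains their two moderate deviations theorems, and improves on them when the second-order parameter $\rho$ is zero. In that case, they require $\theta_k\gg k^{-1/2}+\sup_{t\ge n/k}|A(t)|^{1/(1+\kappa)}$ for some $\kappa\in(0,1)$, where $A$ is the second-order rate. We need only $\theta_k\gg k^{-1/2}+|A(n/k)|$, and we also cover the bias-corrected estimator.

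\subsection{Related work}

\paragraph{Deviations of the Hill estimator.}
Consistency is due to \citet{mason}. The comparison with exponential variables goes back to the representation of \citet{renyi}, and its combination with the Potter bounds is standard \citep[Sec.~3.2]{hf}. \citet{cheng} proves \eqref{eq:main} for constant $\theta_k$ and continuous $F$, and \citet{viharos} studies large deviations for a wider class of estimators. \citet{bt} prove concentration inequalities under a von Mises condition. They treat the fluctuations around the mean separately from the bias, as we do in Section~\ref{sec:md}. To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of \citet{gpz}.

\paragraph{Gamma tails.}
The change of scale in Lemma~\ref{lem:gamma} is the exponential tilting of \citet{cramer} and \citet{br}, which for the gamma law is a linear substitution. \citet{gpz} use this tilting in their separate treatment of $\rho=0$. The upper bound in Lemma~\ref{lem:gamma} is the usual Chernoff bound. \citet{jin} give elementary lower bounds for means of $k$ exponentials that match it up to $\bigO(\log k)$ in the exponent. That loss is too large here, because $k\theta_k^2$ may diverge arbitrarily slowly. The last step of our proof is a direct form of exponential equivalence \citep[Sec.~4.2.2]{dz}.

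\subsection{Organization of this paper}

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:ld} treats constant $\theta_k$ and the optimality of the rescaled Hill estimator. Section~\ref{sec:md} treats vanishing $\theta_k$ under a second-order condition.

\section{Coupling and rescaling}\label{sec:proof}

This section is devoted to the following theorem.

\begin{theorem}[\citealp{gpz}, Theorem~1]\label{thm:main}
Let $\theta_k=\bigO(1)$ satisfy $\theta_k\gg\varepsilon(n/(\eta k))+k^{-1/2}$ for some $\eta>1$. Then
\[
-\log\P(\alpha H_{k,n}>1+\theta_k)\sim kf(-\theta_k).
\]
If also $\limsup\theta_k<1$, then
\[
-\log\P(\alpha H_{k,n}<1-\theta_k)\sim kf(\theta_k).
\]
\end{theorem}

We may take $X_{i,n}=U(e^{E_{i,n}})$, where $E_{1,n}\ge\dots\ge E_{n,n}$ are the order statistics of $n$ independent standard exponentials. Put $m=k-1$ and $T=e^{E_{k,n}}$. By memorylessness \citep{renyi}, the excesses $E_{i,n}-E_{k,n}$, $i\le m$, listed in random order, are independent standard exponentials $Y_1,\dots,Y_m$, independent of $T$. Let $G$ be their mean. Then
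\begin{equation}\label{eq:coupling}
\alpha H_{k,n}=\frac mk\,G+\frac1k\sum_{i=1}^mR(T,Y_i),\qquad R(s,y):=\alpha\log\frac{U(se^y)}{U(s)}-y.
\end{equation}
Suppose that $\varepsilon(t)\le1/2$. By continuity in $\varepsilon$, \eqref{eq:potter} holds with $\varepsilon=\varepsilon(t)$. Taking logarithms and using $|\log(1\pm\varepsilon)|\le2\varepsilon$ gives
\begin{equation}\label{eq:R}
|R(s,y)|\le\varepsilon(t)(2\alpha+y)\qquad\text{for }s\ge t,\ y\ge0.
\end{equation}

We need one estimate for $G$ and one for $T$. The sign $\sigma\in\{+1,-1\}$ selects the upper or the lower tail.

\begin{lemma}\label{lem:gamma}
There is an absolute constant $c>0$ such that, for all $m\ge1$ and $\theta\ge0$ with $1+\sigma\theta>0$,
\[
c\,e^{-\theta\sqrt m}\le e^{mf(-\sigma\theta)}\,\P\big(\sigma(G-1)>\theta\big)\le1.
\]
\end{lemma}

\begin{proof}
The density $g(z)$ of $G$ is proportional to $z^{m-1}e^{-mz}$. With $x=1+\sigma\theta$, the density of $G/x$ is therefore
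\[
x\,g(xz)=e^{-mf(-\sigma\theta)}\,e^{-m\sigma\theta(z-1)}\,g(z).
\]
The event $\sigma(G-1)>\theta$ is the event $\sigma(G/x-1)>0$. Integrating over $\sigma(z-1)>0$ gives
\[
\P\big(\sigma(G-1)>\theta\big)=e^{-mf(-\sigma\theta)}\,\E\big[e^{-m\theta|G-1|};\ \sigma(G-1)>0\big].
\]
The expectation is at most $1$ and at least $e^{-\theta\sqrt m}\,\P(0<\sigma\sqrt m(G-1)<1)$. The last probability is positive for every $m$, and has a positive limit by the central limit theorem.
\end{proof}

\begin{lemma}\label{lem:level}
For $1<a<n/k$, we have $\P(T<n/(ak))\le e^{-kf(1-a)}$. For $0<a<1$, the same bound holds for $\P(T\ge n/(ak))$.
\end{lemma}

\begin{proof}
The number $N$ of indices $i$ with $e^{E_{i,n}}\ge n/(ak)$ is $\mathrm{Bin}(n,ak/n)$, and $T\ge n/(ak)$ if and only if $N\ge k$. In both cases, the event implies $a^{k-N}\ge1$. Its probability is thus at most
\[
\E[a^{k-N}]=a^k\big(1-(a-1)k/n\big)^n\le a^ke^{-(a-1)k}=e^{-kf(1-a)}.\qedhere
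\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\sigma$, let $k$ be large, and write $\theta=\theta_k$, $x=1+\sigma\theta$ and $\lambda=kf(-\sigma\theta)$. By assumption, $x$ stays in a compact subset of $(0,\infty)$, so $\lambda\asymp k\theta^2\to\infty$. If $\theta'=\theta+o(\theta)$, then $mf(-\sigma\theta')=\lambda+o(k\theta^2)$ by the bound on $f'$, and $\theta'\sqrt m=o(k\theta^2)$. Lemma~\ref{lem:gamma} therefore gives
\begin{equation}\label{eq:G}
\P\big(\sigma(G-1)>\theta'\big)=e^{-\lambda(1+o(1))}\qquad\text{whenever }\theta'=\theta+o(\theta).
\end{equation}

\emph{Choice of the level.} For $C\ge1$, convexity gives $f(-C\theta)\ge Cf(-\theta)$. Since $f(-\theta)\asymp f(-\sigma\theta)$, we can fix $C$ such that $kf(-C\theta)\ge2\lambda$. Put
\[
t=\frac n{(1+C\theta)k},\qquad B=\{T<t\},\qquad\delta=\varepsilon(t)+\frac1k.
\]
We have $\varepsilon(t)=o(\theta)$. Indeed, if $1+C\theta\le\eta$, then $\varepsilon(t)\le\varepsilon(n/(\eta k))$. Otherwise $\theta>(\eta-1)/C$, while $\varepsilon(t)\to0$ because $t\to\infty$. Hence Lemma~\ref{lem:level}, \eqref{eq:coupling} and \eqref{eq:R} show that $W=\alpha H_{k,n}$ satisfies
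\begin{equation}\label{eq:close}
|W-G|\le\delta(2\alpha+G)\ \text{ outside }B,\qquad\delta=o(\theta),\qquad\P(B)\le e^{-2\lambda}.
\end{equation}

\emph{Comparison.} Suppose that $B$ does not occur and that $x$ lies in the closed interval with endpoints $G$ and $W$. Then $|G-x|\le|W-G|\le\delta(2\alpha+x+|G-x|)$. As $\delta\le1/2$, this gives
\[
|G-x|\le r:=2\delta(2\alpha+x)=o(\theta).
\]
So outside $B$, the variables $G$ and $W$ lie strictly on the same side of $x$ whenever $|G-x|>r$. Since $G$ has no atoms, it follows that
\[
\P\big(\sigma(G-1)>\theta+r\big)-\P(B)\le\P\big(\sigma(W-1)>\theta\big)\le\P\big(\sigma(G-1)>\theta-r\big)+\P(B).
\]
By \eqref{eq:G} and \eqref{eq:close}, both bounds equal $e^{-\lambda(1+o(1))}$.
\end{proof}

\begin{remark}\label{rem:transfer}
The comparison step uses nothing about $W$ except \eqref{eq:close}. Thus, if $k\theta^2\to\infty$ and $1+\sigma\theta$ stays in a compact subset of $(0,\infty)$, then $-\log\P(\sigma(W-1)>\theta)\sim\lambda$ for any random variables $W$ that satisfy \eqref{eq:close} with some events $B$ and deterministic $\delta$.
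\end{remark}

\section{Large deviations regime}\label{sec:ld}

Since $\varepsilon(t)\to0$, Theorem~\ref{thm:main} applies to every constant $\theta_k$.

\begin{corollary}\label{cor:ld}
For $\theta_k=\theta>0$, the first relation in \eqref{eq:main} holds, and so does the second if $\theta<1$. In particular, $\alpha H_{k,n}\to1$ in probability.
\end{corollary}

For $\theta\in(0,1)$, the rescaled Hill estimator $(1-\theta)/H_{k,n}$ thus converges to $(1-\theta)\alpha$, and exceeds $\alpha$ with probability $e^{-kf(\theta)+o(k)}$ under every regularly varying law. In the terminology of \citet{gpz}, its \emph{decay rate} is $kf(\theta)$. They show by a change of measure that this rate cannot be improved by a less biased \emph{scale-invariant} estimator, meaning a measurable function of $(X_{1,n},\dots,X_{k,n})$ that is unchanged when all arguments are multiplied by the same positive constant. We follow their strategy, but take an exact Pareto law as the alternative. This avoids their implicitly defined change of coordinates.

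\begin{theorem}[\citealp{gpz}, Theorem~2]\label{thm:opt}
Let $\hat\alpha_{k,n}$ be scale-invariant and let $\theta\in(0,1)$. Suppose that $\liminf\P(\hat\alpha_{k,n}>(1-\theta)\alpha)>0$ for some $U$ that is eventually differentiable with $tU'(t)/U(t)\to1/\alpha$. Then, under the Pareto law $\P_*$ with tail index $\alpha_*=(1-\theta)\alpha$,
\[
\P_*(\hat\alpha_{k,n}>\alpha_*)\ge e^{-kf(\theta)-o(k)}.
\]
Hence the decay rate of $\hat\alpha_{k,n}$ is at most $kf(\theta)+o(k)$.
\end{theorem}

\begin{proof}
Let $Z=(Z_1,\dots,Z_m)$ list the variables $\alpha\log(X_{i,n}/X_{k,n})$, $i\le m$, in random order. By scale invariance, $\{\hat\alpha_{k,n}>\alpha_*\}=\{Z\in S\}$ for a set $S$ that does not depend on the law of the data. Under $\P_*$, the $Z_i$ are i.i.d.\ with density $p_*(z)=(1-\theta)e^{-(1-\theta)z}$.

Fix $\delta\in(0,\theta)$, and take $t_0$ such that $|\alpha tU'(t)/U(t)-1|\le\delta$ for $t\ge t_0$. Under $\P$, we have $Z_i=Y_i+R(T,Y_i)$. If $T\ge t_0$, the map $y\mapsto y+R(T,y)$ vanishes at $0$ and has derivative in $[1-\delta,1+\delta]$. Given such a value of $T$, the $Z_i$ are therefore i.i.d.\ with a density $p_T(z)\le(1-\delta)^{-1}e^{-(1-\delta)z}$, so that
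\[
p_*(z)\ge(1-\theta)(1-\delta)e^{(\theta-\delta)z}\,p_T(z).
\]
Multiply over the $m$ coordinates, integrate over $S\cap\{\sum_iz_i\ge(1-\delta)m\}$, and average over $T$. This gives
\[
\P_*(Z\in S)\ge\Big[(1-\theta)(1-\delta)e^{(\theta-\delta)(1-\delta)}\Big]^m\,\P\Big(Z\in S,\ \sum_iZ_i\ge(1-\delta)m,\ T\ge t_0\Big).
\]
The last probability stays bounded away from zero: $\P(Z\in S)$ does so by assumption, $\sum_iZ_i/k=\alpha H_{k,n}\to1$ in probability by Corollary~\ref{cor:ld}, and $\P(T<t_0)\to0$ by Lemma~\ref{lem:level}. As $\delta\downarrow0$, the expression in square brackets tends to $e^{-f(\theta)}$.
\end{proof}

\section{Moderate deviations regime}\label{sec:md}

We now assume the second-order condition. That is, there is a function $A(t)\to0$, eventually of constant sign and with $|A|$ regularly varying of index $\rho\le0$, such that
\begin{equation}\label{eq:soc}\tag{SOC}
\lim_{t\to\infty}\frac{U(tx)/U(t)-x^{1/\alpha}}{A(t)}=x^{1/\alpha}\int_1^xu^{\rho-1}\,du\qquad\text{for all }x>0.
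\end{equation}

We use the uniform inequality of \citet{drees}, in the form given by \citet[Thm.~B.2.18 and the proof of Thm.~3.2.5]{hf}. Under \eqref{eq:soc}, there is a function $A_0\sim A$ such that, for every $\xi>0$, all sufficiently large $t$ and all $y\ge0$,
\[
\Big|\frac{R(t,y)}{\alpha A_0(t)}-\int_0^ye^{\rho u}\,du\Big|\le\xi e^{(\rho+\xi)y}.
\]
Integrating against $e^{-y}\,dy$ and letting $\xi\downarrow0$ gives
\begin{equation}\label{eq:bias}
b(t):=\E[R(t,Y_1)]\sim\frac{\alpha A(t)}{1-\rho}\qquad\text{as }t\to\infty.
\end{equation}
This is all that we need from \eqref{eq:soc}. The fluctuations of $R$ around its mean are controlled by \eqref{eq:R} alone, which is why $\rho=0$ needs no separate treatment.

\begin{theorem}\label{thm:md}
Assume \eqref{eq:soc} with $\rho\le0$, and put $\tilde H_{k,n}=H_{k,n}-A(n/k)/(1-\rho)$. If $1\gg\theta_k\gg k^{-1/2}$ and $A(n/k)=\bigO(\theta_k)$, then
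\[
-\log\P(\alpha\tilde H_{k,n}>1+\theta_k)\sim\frac k2\theta_k^2\qquad\text{and}\qquad-\log\P(\alpha\tilde H_{k,n}<1-\theta_k)\sim\frac k2\theta_k^2.
\]
If $A(n/k)=o(\theta_k)$, the same holds with $H_{k,n}$ in place of $\tilde H_{k,n}$.
\end{theorem}

\begin{proof}
Let $k$ be large, and write $\theta=\theta_k$ and $\beta=\alpha A(n/k)/(1-\rho)=\bigO(\theta)$. Put $t_1=n/((1+2\theta)k)$, $t_2=n/((1-2\theta)k)$ and $I=[t_1,t_2)$. By Lemma~\ref{lem:level},
\[
\P(T\notin I)\le e^{-kf(-2\theta)}+e^{-kf(2\theta)}=e^{-(2+o(1))k\theta^2}.
\]
Regular variation holds locally uniformly \citep[Thm.~B.1.4]{hf}, so $A(t)/A(n/k)\to1$ uniformly on $I$. By \eqref{eq:bias}, $b(t)=\beta+o(\theta)$ uniformly on $I$.

Put $\gamma=\varepsilon(t_1)+1/k$, which tends to zero. Given $T\in I$, the variables $D_i=(R(T,Y_i)-b(T))/\gamma$ are i.i.d.\ and centered, and \eqref{eq:R} gives $|D_i|\le V_i:=4\alpha+1+Y_i$. Let $K=\E[V_1^2e^{V_1/2}]<\infty$. From $e^z\le1+z+z^2e^{|z|}$ and $\theta\le1/2$, we get $\E[e^{\pm\theta D_i}\mid T]\le e^{K\theta^2}$. By Markov's inequality, the mean $\bar D$ of the $D_i$ satisfies
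\[
\P\big(|\bar D|>(K+2)\theta\mid T\big)\le2e^{-2m\theta^2}\qquad\text{on }\{T\in I\}.
\]

Let $B$ be the event that $T\notin I$ or $|\bar D|>(K+2)\theta$. For either sign, $\lambda=kf(-\sigma\theta)\sim k\theta^2/2$, so $\P(B)\le e^{-2\lambda}$ for large $k$. Outside $B$, the mean of the $R(T,Y_i)$ is $\bar R=b(T)+\gamma\bar D=\beta+o(\theta)$, with a deterministic bound on the error. By \eqref{eq:coupling},
\[
\alpha\tilde H_{k,n}-G=\bar R-\beta-\frac{G+\bar R}k.
\]
Since $1/k=o(\theta)$, the variable $W=\alpha\tilde H_{k,n}$ satisfies \eqref{eq:close}. If $\beta=o(\theta)$, then so does $W=\alpha H_{k,n}$. Both claims now follow from Remark~\ref{rem:transfer}.
\end{proof}

\end{document}
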